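\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VectH}{\mathrm{Vect}_H}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\Repf}{\mathrm{Rep}_f\,}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Ah}{\widehat{A}_\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\begin{document}
\title{\bf FRT Construction for Dynamical Yang-Baxter Maps\\ on Arbitrary Sets}
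\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The L-operators for a dynamical Yang-Baxter map are known to be the dynamical
representations of a bialgebroid when the underlying set is finite and acts on
the dynamical parameter by bijections. Both hypotheses are removed: every such
map has a unique complete bialgebroid with this property. An ordinary
bialgebroid need not exist. We give a necessary and sufficient condition for
its existence, and classify the pairs $(H,X)$ on which it always exists.
Under the original hypotheses, the FRT bialgebroid has the standard antipode
exactly when the map is non-degenerate.
\end{abstract}
\noindent 2020 Mathematics Subject Classification: primary 16T25;
secondary 16T10, 18M05.

\section{Introduction}
The FRT construction \cite{frt} turns an R-matrix into a bialgebra whose
representations are the L-operators. Etingof and Varchenko \cite{ev} extended
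it to dynamical R-matrices, and Hayashi \cite{h98} to face models. In both
extensions a bialgebroid takes the place of the bialgebra.

Shibukawa \cite{s05} introduced a set-theoretical counterpart of the dynamical
R-matrix. Fix nonempty sets $H$, $X$ and a map
$H\times X\ni(\lambda,x)\mapsto\lambda x\in H$.
\begin{definition}
A family of maps $R(\lambda):X\times X\to X\times X$ $(\lambda\in H)$ is a
dynamical Yang-Baxter map iff
\[
R^{23}(\lambda)R^{13}(\lambda X^{(2)})R^{12}(\lambda)
=R^{12}(\lambda X^{(3)})R^{13}(\lambda)R^{23}(\lambda X^{(1)}),
\]
where $X^{(i)}$ stands for the $i$-th entry of the argument. Throughout, we
also require that $R(\lambda)$ be bijective and of weight zero:
$(\lambda v)u=(\lambda x)y$ whenever $R(\lambda)(x,y)=(u,v)$.
\end{definition}

The formula $\sigma_R(\lambda)(x,y)=R(\lambda)(y,x)$ defines an endomorphism of
$X\otimes X$ in a tensor category $\VectH$, and every endomorphism $\sigma$ of
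$X\otimes X$ has a tensor category $\Rep\sigma$ of L-operators. Shibukawa and
Takeuchi \cite[Theorem 1.3 and Section 11]{st} constructed a bialgebroid
$A_\sigma$ and proved that $\Rep\sigma$ is isomorphic to the tensor category
$\DR(A_\sigma)$ of its dynamical representations. Their hypotheses are
\begin{equation}\label{eq:ST}
X\text{ is finite, and every translation }\lambda\mapsto\lambda x
\text{ is bijective.}
\end{equation}

Later versions retain finiteness assumptions. The Hopf algebroids of
\cite{s16,ks,os} are built from a finite set $X$ acting by automorphisms of the
base algebra. Finite quivers are treated in \cite{ms,otsuto}, and finite
groupoids in \cite{af}. Shimizu's Tannaka construction \cite{shimizu} allows any
base algebra, but starts from finitely generated projective bimodules.

In this paper, we drop \eqref{eq:ST} altogether and determine what becomes of
the isomorphism.

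The paper is arranged as follows. Section \ref{sec:L} describes L-operators by
matrix entries indexed by the arrows of the quiver $Q=H\times X$, in which
$(\lambda,x)$ goes from $\lambda$ to $\lambda x$. Section \ref{sec:DR} defines
dynamical representations for a class of bialgebroids, called regular, which
contains the $(H,X)$-bialgebroids of \cite{st}. We call $\sigma$
\emph{algebraic} if $\Rep\sigma\cong\DR(A)$ for a regular bialgebroid $A$. All
such isomorphisms are understood to be strict tensor functors commuting with
the forgetful functors to $\VectH$. Section \ref{sec:A} extends the
presentation of $A_\sigma$ to non-bijective translations. Sections
\ref{sec:complete} and \ref{sec:crit} prove the main result.
\begin{theorem}[Theorems \ref{thm:complete} and \ref{thm:crit}]\label{thm:main}
Let $H$, $X$, the translations, and $\sigma$ be arbitrary.
\begin{enumerate}
\item There is a complete bialgebroid $\Ah$, unique up to isomorphism, such that
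$\Rep\sigma\cong\DR(\Ah)$ as tensor categories.
\item $\sigma$ is algebraic if and only if its L-operators satisfy the
finiteness condition {\rm(F1)} and the rank condition {\rm(F2)} of Section
{\rm\ref{sec:crit}}.
\end{enumerate}
\end{theorem}

Section \ref{sec:range} finds the exact replacement for \eqref{eq:ST}. The
largest relation on $H$ that commutes with the adjacency relation of $Q$ is a
preorder $\preceq$. An interval is a set
$\{\kappa;\lambda\preceq\kappa\preceq\nu\}$.
\begin{theorem}\label{thm:range}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every $\sigma$ is algebraic.
\item[\rm(b)] $\sigma_R$ is algebraic for the dynamical Yang-Baxter map
$R(\lambda)(x,y)=(y,x)$.
\item[\rm(c)] In the full subquiver of $Q$ on each interval, the in-degrees and
the out-degrees are bounded.
\end{enumerate}
If $H\times X\to H$ is surjective, {\rm(c)} says that $X$ is finite and that the
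fibres of this map have bounded finite size.
\end{theorem}
Thus, for bijective translations, the theorem of \cite{st} fails on every
infinite $X$, whichever regular bialgebroid is used. On the other hand, (c)
holds for all finite $H$ and $X$, and for some infinite $X$.

The last section concerns antipodes. Under \eqref{eq:ST}, $A_R:=A_{\sigma_R}$ is
a Hopf algebroid if $\sigma_R$ is rigid \cite{s16}. Sufficient conditions for
rigidity, and families of examples, are given in \cite{s16,ks,os}. We
characterize it. Let $\Repf R$ consist of the L-operators on finite sets with
bijective translations.
\begin{theorem}\label{thm:rigid}
If $R$ is non-degenerate, then $\Repf R$ is a rigid tensor category, for any $H$
and $X$. Under \eqref{eq:ST}, the following are equivalent:
$R$ is non-degenerate; $\Repf R$ is rigid; $\sigma_R$ is rigid.
\end{theorem}

The Yang-Baxter equation is needed only in the last section. We make no claim
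about an antipode on $\Ah$ for infinite $X$.

\medskip
\noindent{\bf Conventions.}
The ground field is $\C$. We write $M$ for the algebra of all functions
$H\to\C$, and $1_U$, $1_\lambda$ for the indicator functions of $U\subset H$ and
of $\{\lambda\}$. Bimodules are $M$-bimodules, and their tensor products are
taken over $M$. Associativity and unit constraints are suppressed.
``Almost all'' means all but finitely many.

\section{Graded spaces and L-operators}\label{sec:L}
We recall $\VectH$ from \cite[Section 2]{st}. An object is a nonempty set $V$
with a map $H\times V\to H$. A morphism $V\to W$ is a family of linear maps
$f(\lambda):\C V\to\C W$ such that $w$ occurs in $f(\lambda)v$ only if
$\lambda w=\lambda v$. The tensor product is $V\times W$, with
$\lambda(v,w)=(\lambda w)v$ and
$(f\otimes g)(\lambda)(v,w)=f(\lambda w)v\otimes g(\lambda)w$.

A \emph{graded space} is a vector space
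$V=\bigoplus_{\nu,\lambda\in H}V[\nu,\lambda]$. The projection on
$V[\nu,\lambda]$ is denoted by $e_{\nu\lambda}$, and a dot in place of an index
means summation over it. We regard $V$ as a bimodule by
$fvg=f(\nu)g(\lambda)v$ for $v\in V[\nu,\lambda]$. Then
\begin{equation}\label{eq:tensor}
V\otimes W=\bigoplus_{\kappa\in H}V[\cdot,\kappa]\otimes_\C W[\kappa,\cdot].
\end{equation}
The unit graded space is $I=\bigoplus_\lambda\C1_\lambda\subset M$.

For $V\in\VectH$, let $\widetilde V$ have the basis $H\times V$, with
$(\lambda,v)$ of degree $(\lambda v,\lambda)$. This is a fully faithful tensor
functor, via $(\lambda,(v,w))\mapsto(\lambda w,v)\otimes(\lambda,w)$. It is the
linear form of the embedding in \cite{ms}. A graded space $V$ lies in its
essential image iff $\dim V[\cdot,\lambda]$ is nonzero and independent of
$\lambda$. In particular, for every graded space $V$,
\begin{equation}\label{eq:pad}
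V\oplus I^{(\mathfrak c)}\text{ comes from }\VectH
\text{ if the cardinal }\mathfrak c\text{ is large enough.}
\end{equation}

The space $\Xt$ has the basis $Q$. Write $sp$ and $tp$ for the source and the
target of an arrow $p$. A basis of $\Xt\otimes\Xt$ consists of the paths
$pp'=p\otimes p'$ with $sp=tp'$. Fix a graded map
$\sigma(qq')=\sum\sigma^{qq'}_{pp'}\,pp'$.
\begin{definition}
A graded L-operator is a graded space $V$ with a graded isomorphism
$L:V\otimes\Xt\to\Xt\otimes V$ such that
\begin{equation}\label{eq:RLL}
(\sigma\otimes1)(1\otimes L)(L\otimes1)=(1\otimes L)(L\otimes1)(1\otimes\sigma).
\end{equation}
Morphisms are the graded maps commuting with $L$. The tensor product is given by
$L_{V\otimes W}=(L_V\otimes1)(1\otimes L_W)$. We denote this tensor category by
$\cL$.
\end{definition}
The category $\Rep\sigma$ of \cite[Section 3]{st} consists of the objects of
$\VectH$ with such a structure on $\widetilde V$. By \eqref{eq:pad}, every
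object of $\cL$ is a direct summand of one of these.

Put $K=L^{-1}$, and define operators on $V$ by
\[
L(v\otimes q)=\sum_p p\otimes L_{pq}v,\qquad
K(p\otimes v)=\sum_q K_{qp}v\otimes q,
\]
normalized by (L0) below.
\begin{lemma}\label{lem:matrix}
A graded L-operator on $V$ is the same as a family of operators $L_{pq}$,
$K_{qp}$ $(p,q\in Q)$ with the following properties.
\begin{enumerate}
\item[\rm(L0)] $L_{pq}=e_{sp,sq}L_{pq}e_{tp,tq}$ and
$K_{qp}=e_{tp,tq}K_{qp}e_{sp,sq}$.
\item[\rm(L1)] Given $v$ and $q$, $L_{pq}v=0$ for almost all $p$. Given $v$ and
$p$, $K_{qp}v=0$ for almost all $q$.
\item[\rm(L2)] $\sum_pK_{q'p}L_{pq}=\delta_{qq'}e_{\cdot,tq}$ and
$\sum_qL_{p'q}K_{qp}=\delta_{pp'}e_{sp,\cdot}$.
\item[\rm(L3)] $\sum_{rr'}\sigma^{rr'}_{pp'}L_{r'q'}L_{rq}
=\sum_{rr'}\sigma^{qq'}_{rr'}L_{p'r'}L_{pr}$ for all paths $pp'$, $qq'$.
\end{enumerate}
Morphisms are the graded maps commuting with these operators, and
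\begin{equation}\label{eq:coprod}
L_{pq}(v\otimes w)=\sum_rL_{pr}v\otimes L_{rq}w,\qquad
K_{qp}(v\otimes w)=\sum_rK_{rp}v\otimes K_{qr}w.
\end{equation}
\end{lemma}
\begin{proof}
(L0) and (L1) say that the defining formulas give graded maps. (L2) says that
these maps are mutually inverse, and (L3) is \eqref{eq:RLL} evaluated at
$v\otimes qq'$. The formulas \eqref{eq:coprod} are the entries of
$L_{V\otimes W}$ and of its inverse.
\end{proof}

\section{Dynamical representations}\label{sec:DR}
Let $A$ be an algebra with homomorphisms $\mu_l,\mu_r:M\to A$ whose images
commute. Every $A$-module is a bimodule by $fng=\mu_l(f)\mu_r(g)n$. A
bialgebroid means a $\times_M$-bialgebra \cite{takeuchi}. We use Schauenburg's
description \cite[Theorem 5.1]{schauenburg}: \emph{bialgebroid structures on $A$
correspond to tensor structures on the category of $A$-modules for which the
forgetful functor to bimodules is strict.} An element $a$ acts on a tensor
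product through the finite sum $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$, and the
unit module is $M$.
\begin{definition}
A bialgebroid $A$ is regular iff $I$ is a submodule of $M$. A dynamical
representation of a regular $A$ is an object $V\in\VectH$ with an $A$-module
structure on $\widetilde V$ extending its bimodule structure. With the
$A$-linear maps, these form a tensor category $\DR(A)$.
\end{definition}
Regularity is the condition that the unit of $\VectH$ carry the trivial
representation.
\begin{remark}
Let $A$ be an $(H,X)$-bialgebroid in the sense of \cite{st}. By its commutation
rules, an element of $A_{\alpha,\beta}$ acts on $\widetilde V$ as a family of
maps $\widetilde V[\nu\alpha,\lambda\beta]\to\widetilde V[\nu,\lambda]$.
Restriction from $\mathrm{Map}(H,\C V)$ to the finitely supported maps is
injective on the algebra $D_{H,X}(V)$ of \cite{st}, and identifies
$D_{H,X}(V)_{\alpha,\beta}$ with these families. It respects tensor products by
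\cite[Proposition 9.1]{st}. Hence $A$ is regular, and $\DR(A)$ is the tensor
category defined there.
\end{remark}
\begin{lemma}\label{lem:Ae}
If $A$ is regular and $e=\mu_l(1_\nu)\mu_r(1_\lambda)$, then the module $Ae$ is a
graded space.
\end{lemma}
\begin{proof}
The unit constraints are $A$-linear, so
$a(fn)=\sum(a_{(1)}\cdot f)(a_{(2)}n)$ and
$a(ng)=\sum(a_{(1)}n)(a_{(2)}\cdot g)$. Since $e=1_\nu e1_\lambda$, the element
$ae$ is a finite sum of elements $fng$ with $f,g\in I$.
\end{proof}

\section{Bialgebroid $A_\sigma$}\label{sec:A}
In this section the in-degrees and out-degrees of $Q$ are bounded. This case is
close to \cite{shimizu}; our purpose is to have a presentation that contains the
one in \cite{st}.

Number the arrows with a given source, and also those with a given target.
Sorting the arrows by these two numbers gives a finite partition
$Q=\bigsqcup_iQ_i$ such that $s$ and $t$ are injective on each $Q_i$. Define
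$T_i,T_i^*:M\to M$ by
\[
(T_if)(sp)=f(tp),\qquad (T_i^*f)(tp)=f(sp)\qquad(p\in Q_i),
\]
all other values being zero. Let $\sigma^{jj'}_{ii'}(\lambda)$ be
$\sigma^{qq'}_{pp'}$, where $pp'\in Q_iQ_{i'}$ and $qq'\in Q_jQ_{j'}$ are the
paths starting at $\lambda$. It is zero if one of these paths does not exist.
\begin{definition}
$A_\sigma$ is generated by commuting homomorphic images $\mu_l(M)$, $\mu_r(M)$
and elements $L_{ij}$, $K_{ji}$, subject to the following relations.
\begin{enumerate}
\item $L_{ij}\mu_l(f)\mu_r(g)=\mu_l(T_if)\mu_r(T_jg)L_{ij}$,\\
$K_{ji}\mu_l(f)\mu_r(g)=\mu_l(T_i^*f)\mu_r(T_j^*g)K_{ji}$.
\item $\sum_iK_{j'i}L_{ij}=\delta_{jj'}\mu_r(T_j^*1)$,\quad
$\sum_jL_{i'j}K_{ji}=\delta_{ii'}\mu_l(T_i1)$.
\item $\sum_{k,k'}\mu_l(\sigma^{kk'}_{ii'})L_{k'j'}L_{kj}
=\sum_{k,k'}\mu_r(\sigma^{jj'}_{kk'})L_{i'k'}L_{ik}$.
\end{enumerate}
\end{definition}
Under \eqref{eq:ST}, the partition $Q_x=H\times\{x\}$ gives the algebra of
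\cite[Section 7]{st}, with $K=L^{-1}$.
\begin{proposition}\label{prop:A}
$A_\sigma$ is a regular bialgebroid with
$\Delta(L_{ij})=\sum_kL_{ik}\otimes L_{kj}$ and
$\Delta(K_{ji})=\sum_kK_{ki}\otimes K_{jk}$. Its graded modules form the tensor
category $\cL$. In particular, $\Rep\sigma\cong\DR(A_\sigma)$.
\end{proposition}
\begin{proof}
Let $Y$ be the bimodule of all functions on $Q$, with
$(fyg)(p)=f(tp)y(p)g(sp)$, and let $y_i$ be the indicator of $Q_i$. Then
$fy_i=y_iT_if$ and $y_ig=(T_i^*g)y_i$, and for every bimodule $N$,
\[
N\otimes Y=\bigoplus_jN(T_j^*1)\otimes y_j,\qquad
Y\otimes N=\bigoplus_iy_i\otimes(T_i1)N.
\]
So $Y\otimes Y$ is the space of all functions on paths of length two, and
$\sigma$ extends to it by
$\sigma(y_j\otimes y_{j'})=\sum y_i\otimes y_{i'}\sigma^{jj'}_{ii'}$.

The formulas $L(n\otimes y_j)=\sum_iy_i\otimes L_{ij}n$ and
$K(y_i\otimes n)=\sum_jK_{ji}n\otimes y_j$ identify bimodule maps
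$L:N\otimes Y\to Y\otimes N$ and $K:Y\otimes N\to N\otimes Y$ with operators
satisfying the relations 1. The relations 2 say that $K=L^{-1}$, and the
relations 3 say that \eqref{eq:RLL} holds. Thus $A_\sigma$-modules are the
L-operators for $(Y,\sigma)$ in the category of bimodules. These form a tensor
category, so Schauenburg's theorem makes $A_\sigma$ a bialgebroid with the stated
coproduct.

On $M$, the generators act as $\delta_{ij}T_i$ and $\delta_{ij}T_i^*$, which
preserve $I$. Finally, $1_\kappa Y$ and $Y1_\kappa$ are spanned by arrows. For
graded $V$ we therefore have $V\otimes Y=V\otimes\Xt$ and
$Y\otimes V=\Xt\otimes V$.
\end{proof}

\section{Complete bialgebroid $\Ah$}\label{sec:complete}
We return to arbitrary $Q$. The sums in (L2), (L3), and \eqref{eq:coprod} may now
be infinite. We make them converge by using a linear topology, in the manner of
Gabriel \cite{gabriel}.
\begin{definition}
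A complete $H$-algebra is an algebra $\cA$ with a complete Hausdorff linear
topology and orthogonal idempotents $e_{\nu\lambda}$ such that: the open left
ideals form a neighbourhood basis of $0$; right multiplications are continuous;
and $\sum e_{\nu\lambda}$ converges to $1$. A module is discrete iff every vector
has an open annihilator.
\end{definition}
Discrete modules are graded by the $e_{\nu\lambda}$, and $\cA/J$ is discrete for
every open left ideal $J$.

More generally, let $T$ be an algebra with orthogonal idempotents
$e_{\nu\lambda}$. Let $\mathcal C$ be a class of $T$-modules, graded by these
idempotents, which is closed under submodules, quotients, and direct sums. Call
a left ideal $J$ open iff $T/J\in\mathcal C$. Let $E_n$ be the algebra of linear
operators on $V_1\otimes\cdots\otimes V_n$ that are natural in
$V_1,\dots,V_n\in\mathcal C$, with the topology of pointwise convergence.
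\begin{lemma}\label{lem:E}
Evaluation at $1\otimes\cdots\otimes1$ embeds $E_n$ in
$\varprojlim_J(T/J)^{\otimes n}$, and $E_1=\varprojlim_JT/J$. The algebra $E_1$
is a complete $H$-algebra in which the image of $T$ is dense. Its discrete
modules are the members of $\mathcal C$.
\end{lemma}
\begin{proof}
Open left ideals are closed under finite intersections, and annihilators of
vectors in members of $\mathcal C$ are open. Hence each pure tensor is the image
of $1\otimes\cdots\otimes1$ under module maps $T/J\to V_i$, which proves
injectivity. A compatible family $(a_J+J)$ defines the natural operator
$v\mapsto a_Jv$, where $J$ is any open left ideal killing $v$. So
$E_1=\varprojlim T/J$.

The kernels of the surjections $E_1\to T/J$ are the annihilators of vectors, so
the two topologies agree. Right multiplications are continuous for pointwise
convergence, and $\sum e_{\nu\lambda}$ converges pointwise to $1$. A discrete
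$E_1$-module is a sum of quotients of modules $T/J$, and so belongs to
$\mathcal C$. By density, the action of $T$ determines that of $E_1$.
\end{proof}
For the discrete modules of a complete $H$-algebra $\cA$, the lemma gives
$E_1=\cA$ and places $E_2$ in the completed tensor square of $\cA$. The algebra
$E_2$ takes the role of Takeuchi's product $A\times_MA$.
\begin{definition}
A complete bialgebroid is a complete $H$-algebra $\cA$ with continuous algebra
homomorphisms $\Delta:\cA\to E_2$ and $\varepsilon:\cA\to\End(I)$, each sending
$e_{\nu\lambda}$ to the projection on the degree $(\nu,\lambda)$, such that
\[
(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta,\qquad
(\varepsilon\otimes\id)\Delta=\id=(\id\otimes\varepsilon)\Delta.
\]
\end{definition}
Here $\End(I)$ has the topology of pointwise convergence, so $\Delta$ and
$\varepsilon$ make $V\otimes W$ and $I$ discrete modules. For $\xi\in E_2$, the
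elements $(\Delta\otimes\id)\xi\in E_3$ and $(\varepsilon\otimes\id)\xi\in E_1$
are the values of $\xi$ on $(U\otimes V,W)$ and on $(I,V)$, and similarly on the
other side. By the axioms, the objects $V\in\VectH$ with a discrete action on
$\widetilde V$ inducing its grading form a tensor category $\DR(\cA)$.

Now let $T$ be freely generated by orthogonal idempotents $e_{\nu\lambda}$ and
symbols $L_{pq}$, $K_{qp}$. By Lemma \ref{lem:matrix}, $\cL$ is a class of
$T$-modules closed under submodules, quotients, and direct sums. Let $\Ah$ be the
resulting algebra $E_1$. It is topologically generated by $e_{\nu\lambda}$,
$L_{pq}$, $K_{qp}$, and (L2), (L3) hold in it as identities between convergent
series.
\begin{theorem}\label{thm:complete}
$\Ah$ is a complete bialgebroid with
\[
\Delta(L_{pq})=\sum_rL_{pr}\otimes L_{rq},\qquad
\Delta(K_{qp})=\sum_rK_{rp}\otimes K_{qr},
\]
and $\Rep\sigma\cong\DR(\Ah)$. Every complete bialgebroid $\cA$ with
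$\Rep\sigma\cong\DR(\cA)$ is isomorphic to $\Ah$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:E}, the discrete $\Ah$-modules form the category $\cL$. Let
$\Delta(a)$ be the action of $a$ on the L-operators $V\otimes W$, and
$\varepsilon(a)$ its action on the unit L-operator. These are algebra
homomorphisms, and they are continuous because $V\otimes W$ and $I$ are discrete.
The axioms hold because the associativity and unit constraints are morphisms of
$\cL$. The formulas are \eqref{eq:coprod}. By construction, the tensor products
of $\Rep\sigma$ and $\DR(\Ah)$ agree.

By \eqref{eq:pad}, every discrete $\cA$-module is a direct summand of an object
of $\DR(\cA)$. Hence $\cA=E_1$ is the topological algebra of natural operators on
$\DR(\cA)$, and $\Delta$, $\varepsilon$ are its actions on tensor products and on
the unit. The same description applies to $\Ah$, which proves uniqueness.
\end{proof}
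In the situation of Section \ref{sec:A}, Lemma \ref{lem:E} with $T=A_\sigma$
shows that $\Ah$ is the completion of $A_\sigma$.

\section{Algebraic $\sigma$}\label{sec:crit}
Consider the following conditions. An equality in $\Ah$ is an equality on all
L-operators.
\begin{enumerate}
\item[(F1)] Given $q$ and $\nu$, $L_{pq}=0$ in $\Ah$ for almost all $p$ with
$tp=\nu$. Given $p$ and $\lambda$, $K_{qp}=0$ in $\Ah$ for almost all $q$ with
$sq=\lambda$.
\item[(F2)] Given $p$ and $q$, there is an integer $n$ such that, for all
$V,W\in\cL$, $v\in V$, $w\in W$, and $\kappa\in H$, the tensors
\[
\sum_{sr=\kappa}L_{pr}v\otimes L_{rq}w,\qquad
\sum_{tr=\kappa}K_{rp}v\otimes K_{qr}w
\]
in $V[\cdot,\kappa]\otimes_\C W[\kappa,\cdot]$ have rank at most $n$.
\end{enumerate}
The tensors in (F2) are the $\kappa$-components, in \eqref{eq:tensor}, of
$L_{pq}(v\otimes w)$ and $K_{qp}(v\otimes w)$.
\begin{theorem}\label{thm:crit}
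$\sigma$ is algebraic if and only if {\rm(F1)} and {\rm(F2)} hold.
\end{theorem}
\begin{proof}[Proof of necessity]
Suppose that $\Rep\sigma\cong\DR(A)$. By \eqref{eq:pad}, it suffices to check the
conditions on $\Rep\sigma$. Put $e=\mu_l(1_\nu)\mu_r(1_\lambda)$. By Lemma
\ref{lem:Ae}, $P=Ae\oplus I^{(\mathfrak c)}$ is a dynamical representation for
large $\mathfrak c$, and so is an L-operator. For any dynamical representation
$V$ and $v\in\widetilde V[\nu,\lambda]$, the map $P\to\widetilde V$ that sends
$ae$ to $av$ and kills the second summand is $A$-linear. It is therefore a
morphism of L-operators.

Let $z$ be an entry $L_{pq}$ or $K_{qp}$ with $z=ze_{\nu\lambda}$, and let
$a_z\in Ae$ be the first component of $z(e)\in P$. The morphisms above show that
$z$ acts as $a_z$ on every $\widetilde V$. Hence (L1) for $e\in P$ gives (F1).
Write $\Delta(a_z)=\sum_{i=1}^na_i\otimes a_i'$. Then
$z(v\otimes w)=\sum_{i=1}^na_iv\otimes a_i'w$, which gives (F2).
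\end{proof}

For the converse, assume (F1) and (F2). We apply a Tannaka construction to the
following objects.
\begin{definition}
A bounded comodule is a graded space $Y$ such that
$\sup_\lambda\dim Y[\cdot,\lambda]<\infty$ and every $Y[\nu,\cdot]$ is
finite-dimensional, together with graded maps $c_V:V\otimes Y\to Y\otimes V$,
natural in $V\in\cL$, such that $c_{V\otimes W}=(c_V\otimes1)(1\otimes c_W)$ and
$c_I$ is the identity of $Y$.
\end{definition}
For $y\in Y[\lambda',\lambda]$ and $\phi\in Y[\nu',\nu]^*$, the
\emph{coefficient} $c(\phi,y)\in\Ah$ is the operator
\[
V[\nu',\lambda']\ni v\mapsto(\phi\otimes1)c_V(v\otimes y)\in V[\nu,\lambda],
\]
extended by zero. With the graded maps commuting with $c$, bounded comodules form
an essentially small tensor category $\mathcal D$ with finite direct sums. The
tensor product carries the maps $(1\otimes c')(c\otimes1)$. For nonzero
$y\otimes y'$ and $\phi\otimes\phi'$,
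\begin{equation}\label{eq:mult}
c(\phi\otimes\phi',y\otimes y')=c'(\phi',y')c(\phi,y);
\end{equation}
if the degrees do not match, the right side is zero. So the coefficients span a
subalgebra $C\subset\Ah$, possibly without unit. The comodule $I$ shows that
$e_{\nu\lambda}\in C$.
\begin{lemma}\label{lem:C}
$C$ is generated as an algebra by the $e_{\nu\lambda}$, $L_{pq}$, and $K_{qp}$.
\end{lemma}
\begin{proof}
Let $C_0$ be the algebra they generate. By (F1), each of the relations (L2) and
(L3), multiplied on the right by an $e_{\nu\lambda}$, is a finite identity in
$C_0$. Hence $P=C_0e_{\nu\lambda}$ is an L-operator under left multiplication.
For $v\in V[\nu,\lambda]$, the map $P\ni a\mapsto av\in V$ is a morphism. By
naturality, every $z\in\Ah e_{\nu\lambda}$ acts as the element
$z(e_{\nu\lambda})$ of $P$. Thus $C\subset C_0$.

Conversely, let $z$ be $L_{pq}$ or $K_{qp}$, mapping $V[\nu',\lambda']$ to
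$V[\nu,\lambda]$. By \eqref{eq:coprod},
\begin{equation}\label{eq:dec}
z(v\otimes w)=\sum_iz_iv\otimes z_i'w,
\end{equation}
where $z_i,z_i'\in\Ah$ map $V[\nu',\kappa_i']$ to $V[\nu,\kappa_i]$ and
$W[\kappa_i',\lambda']$ to $W[\kappa_i,\lambda]$, respectively. By (F1), we may
assume that each value of $\kappa_i'$ occurs finitely often. Use the least
possible number of terms for each pair $(\kappa_i',\kappa_i)$. Then both families
$(z_i)$ and $(z_i')$ are linearly independent.

Finitely many independent elements of $\Ah$ take independent values on a suitable
vector, because $\cL$ has direct sums. Apply this to the indices with
$\kappa_i=\kappa$ and $\kappa_i'$ in a finite set $F$, and replace $w$ by
$1_Fw$. The rank of the $\kappa$-component of \eqref{eq:dec} is then the number
of these indices. By (F2), each value of $\kappa_i$ occurs at most $n$ times.

Given $j$, choose $W$, $w\in W[\kappa_j',\lambda']$, and
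$\psi\in W[\kappa_j,\lambda]^*$ with $\psi(z_k'w)=\delta_{jk}$ for all $k$. Put
$z_{ij}v=(1\otimes\psi)z_i'(v\otimes w)$. Expanding $z(u\otimes v\otimes w)$ in
two ways and applying $\psi$ gives
\begin{equation}\label{eq:zj}
z_j(u\otimes v)=\sum_iz_iu\otimes z_{ij}v.
\end{equation}
Apply \eqref{eq:zj} to a triple tensor product in two ways, and also with $V=I$.
Since the $z_i$ are independent, we obtain
\[
z_{ij}(v\otimes v')=\sum_kz_{ik}v\otimes z_{kj}v',\qquad
z_{ij}1_{\kappa_j'}=\delta_{ij}1_{\kappa_j}.
\]
So the space with a basis $y_i$ of degrees $(\kappa_i',\kappa_i)$ is a bounded
comodule under $c_V(v\otimes y_j)=\sum_iy_i\otimes z_{ij}v$, and $z_{ij}\in C$.
Taking $w\in I$ in \eqref{eq:dec} and $u\in I$ in \eqref{eq:zj} expresses $z$ as a
finite linear combination of the $z_{ij}$.
\end{proof}

\begin{proof}[Proof of sufficiency]
For $Y\in\mathcal D$, put $\widehat Y=\prod_\lambda Y[\cdot,\lambda]$. Numbering a
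homogeneous basis of each factor shows that, as a right module, $\widehat Y$ is a
finite direct sum of modules $1_UM$. Hence it is finitely generated projective,
and $\widehat Y\otimes\widehat{Y'}=\widehat{Y\otimes Y'}$. Also $\widehat I=M$.

We use the following result of Shimizu \cite[Sections 3 and 5]{shimizu}, stated
there with left and right interchanged. \emph{Let $Y\mapsto\widehat Y$ be a
strong tensor functor from an essentially small tensor category to bimodules that
are finitely generated projective on the right. Then there is a bialgebroid $B$
whose modules are the bimodules $N$ with maps
$\rho^Y:N\otimes\widehat Y\to\widehat Y\otimes N$, natural in $Y$, such that
$\rho^{Y\otimes Y'}=(1\otimes\rho^{Y'})(\rho^Y\otimes1)$ and $\rho^I$ is the
identity. The tensor product is given by $(\rho_N\otimes1)(1\otimes\rho_{N'})$.}

We have $1_\kappa\widehat Y=Y[\kappa,\cdot]$ and
$\widehat Y1_\kappa=Y[\cdot,\kappa]$. So $\widehat Y$ may be replaced by $Y$ when
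$N$ is graded, and $I$ is a submodule of $M$. Thus $B$ is regular, and
$V\mapsto(V,c_V)$ is a strict tensor functor from $\cL$ to graded $B$-modules. We
show that it is an isomorphism.

Let $(V,\rho)$ be a graded $B$-module, and define operators $\rho(\phi,y)$ in the
same way as $c(\phi,y)$. We claim that $c(\phi,y)\mapsto\rho(\phi,y)$ extends to
a linear map $C\to\End(V)$. By separating degrees and forming direct sums of
comodules, it suffices to show that $c(\phi,y)=0$ implies $\rho(\phi,y)=0$.

Let $Y'\subset Y$ be spanned by the homogeneous $y'$ with $c(\phi,y')=0$. For
such $y'$, the identity $c_{U\otimes W}=(c_U\otimes1)(1\otimes c_W)$ shows that
every contraction $(1\otimes\psi)c_W(w\otimes y')$, with $w$ and $\psi$
homogeneous, lies in $Y'$. So $Y'$ is a subcomodule. Evaluation on $I$ shows that
$\phi$ vanishes on $Y'$. Since $y\in Y'$, naturality of $\rho$ for the inclusion
$Y'\to Y$ gives $\rho(\phi,y)=0$. This proves the claim.

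The map $C\to\End(V)$ is multiplicative, because \eqref{eq:mult} also holds for
$\rho$, and it sends $e_{\nu\lambda}$ to the projection. By (F1), the images of
$L_{pq}$ and $K_{qp}$ satisfy (L0)--(L3). So $V$ is an L-operator. By Lemma
\ref{lem:C}, it is the unique one with $c_V=\rho$, and a graded map commutes with
$\rho$ iff it commutes with $L$ and $K$. Hence $\Rep\sigma\cong\DR(B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}
Let $E=\{(tp,sp);p\in Q\}$, and let $S\subset H\times H$ be the union of all
relations that commute with $E$ under composition. Then $SE=ES$, the relation $S$
contains $E$ and the diagonal, and $SS\subset S$. Write $\lambda\preceq\nu$ iff
$(\nu,\lambda)\in S$. For arrows, write $q\preceq p$ iff $sq\preceq sp$ and
$tq\preceq tp$. Let $Q(\lambda,\nu)$ be the set of arrows with both ends in the
interval from $\lambda$ to $\nu$.

\medskip\noindent(c)$\Rightarrow$(a).
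For $V\in\cL$, the isomorphism $V\otimes\Xt\cong\Xt\otimes V$ shows that the
relation $\{(\nu,\lambda);V[\nu,\lambda]\ne0\}$ commutes with $E$. It is
therefore contained in $S$. By (L0), $L_{pq}=K_{qp}=0$ unless $q\preceq p$. So
the arrows that contribute to (F1) lie in $Q(sq,\nu)$ and in $Q(\lambda,tp)$,
respectively, and those that contribute to (F2) lie in $Q(sq,tp)$. Hence (c)
implies both conditions, and Theorem \ref{thm:crit} applies.

\medskip\noindent(a)$\Rightarrow$(b) is clear.

\medskip\noindent(b)$\Rightarrow$(c).
Here $\sigma_R=\id$, so \eqref{eq:RLL} is vacuous. Fix an infinite cardinal
$\mathfrak c\ge|Q|$. Let $V$ and $W$ have components of dimension $\mathfrak c$
in the degrees belonging to $S$, and zero in the others. Since $SE=ES$, the
spaces $V\otimes\Xt$ and $\Xt\otimes V$ have the same nonzero degrees, each of
dimension $\mathfrak c$. So we may prescribe $L$, or $K$, on finitely many
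independent homogeneous vectors, provided the values are independent and have the
right degrees. The same holds for $W$.

If $q\preceq p$, prescribing $K(p\otimes v)=u\otimes q$ shows that $K_{qp}\ne0$.
By (F1),
\begin{equation}\label{eq:fin}
\{q;\ sq=\lambda,\ q\preceq p\}\text{ is finite for all }\lambda\text{ and }p.
\end{equation}

Next, let $r_1,\dots,r_m$ be distinct arrows with $q\preceq r_i\preceq p$ and
with a common source $\kappa$. For each $\kappa'\in\{tr_1,\dots,tr_m\}$, choose
nonzero $v_{\kappa'}\in V[tp,\kappa']$ and $w_{\kappa'}\in W[\kappa',tq]$. Choose
independent $u_i\in V[sp,\kappa]$ and independent $u_i'\in W[\kappa,sq]$.
Prescribe
\[
L_V(v_{tr_i}\otimes r_i)=p\otimes u_i,\qquad
L_W(w_{\kappa'}\otimes q)=\sum_{tr_i=\kappa'}r_i\otimes u_i'.
\]
For $v=\sum v_{\kappa'}$ and $w=\sum w_{\kappa'}$, we get
$L_{pq}(v\otimes w)=\sum_iu_i\otimes u_i'$, which has rank $m$.

Suppose instead that the $r_i$ have a common target $\kappa$. For
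$\kappa'\in\{sr_1,\dots,sr_m\}$, choose nonzero $v_{\kappa'}\in V[sp,\kappa']$
and $w_{\kappa'}\in W[\kappa',sq]$. Choose independent $u_i\in V[tp,\kappa]$ and
independent $u_i'\in W[\kappa,tq]$. Prescribe
\[
K_V(p\otimes v_{\kappa'})=\sum_{sr_i=\kappa'}u_i\otimes r_i,\qquad
K_W(r_i\otimes w_{sr_i})=u_i'\otimes q.
\]
Then $K_{qp}(v\otimes w)=\sum_iu_i\otimes u_i'$ has rank $m$. By (F2), the
quiver $\{r;q\preceq r\preceq p\}$ has bounded in-degrees and out-degrees.

Finally, fix $\lambda,\nu$ and an arrow $p$ with $sp=\nu$. Every
$r\in Q(\lambda,\nu)$ satisfies $r\preceq p$ and $(tr,\lambda)\in ES=SE$. The
latter gives an arrow $q$ with $sq=\lambda$ and $tq\preceq tr$, so that
$q\preceq r\preceq p$. By \eqref{eq:fin}, only finitely many $q$ occur. Thus
$Q(\lambda,\nu)$ is covered by finitely many quivers of bounded degrees, which
proves (c).

If $H\times X\to H$ is surjective, then $H\times H$ commutes with $E$, and the
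only interval is $H$. This gives the last assertion.\qed

\begin{remark}
Let $H=X=\{0,1,2,\dots\}$ and $\lambda\cdot x=\lambda+x+1$. If
$\lambda\preceq\nu$, then $(\nu,0)\in SE^\lambda=E^\lambda S$. So $\nu$ is the
end of a path of length $\lambda$, and $\lambda\le\nu$. Every $Q(\lambda,\nu)$ is
therefore finite. Every $\sigma$ is algebraic, although both parts of
\eqref{eq:ST} fail.

In the other direction, let $H$ be a point, $X$ infinite, and $R=\id$. Every
permutation $g$ of $X$ gives a one-dimensional L-operator
$L_{pq}=\delta_{p,gq}$. So (F1) fails for this non-degenerate map.
\end{remark}

\section{Non-degenerate maps and rigidity}\label{sec:rigid}
Let $R$ be a dynamical Yang-Baxter map. Then $\sigma=\sigma_R$ permutes the paths
of length two and satisfies the braid relation \cite[Section 3]{st}. A
\emph{square} is a quadruple $(p,p';u,u')$ with $\sigma(pp')=uu'$.
\begin{definition}[\cite{andr}]
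$R$ is non-degenerate iff $(p,p';u,u')\mapsto(p',u')$ is a bijection from the
squares to the pairs of arrows with a common source, and
$(p,p';u,u')\mapsto(p,u)$ is a bijection from the squares to the pairs with a
common target.
\end{definition}

Under \eqref{eq:ST}, $\sigma_R$ is called \emph{rigid} iff the transposes of the
matrices $(L_{ab})$ and $(K_{ab})$ are invertible over $A_R$. This is equivalent
to the existence of an anti-automorphism of $A_R$ that exchanges $\mu_l$ and
$\mu_r$ and sends $L_{ab}$ to $K_{ab}$, and it makes $A_R$ a Hopf algebroid
(\cite{s16}; \cite[Sections 4 and 5]{os}).

Assume that $R$ is non-degenerate. For each arrow $x$ there are unique arrows
$\alpha x,\beta x,\gamma x,\omega x$ such that
\[
\sigma(\alpha x\otimes x)=\beta x\otimes x,\qquad
\sigma(x\otimes\gamma x)=x\otimes\omega x.
\]
For one-point $H$, the bijectivity of these diagonal maps is known \cite{jp}.
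\begin{lemma}\label{lem:diag}
$\alpha$ and $\beta$ are permutations of $Q$, with inverses $\omega$ and
$\gamma$.
\end{lemma}
\begin{proof}
Write $\sigma(y\otimes x)=(x\lh y)\otimes(x\rh y)$. On a path $zyx$, the braid
relation gives
\[
x\rh(y\rh z)=(x\rh y)\rh((x\lh y)\rh z),\qquad
(x\lh y)\lh z=(x\lh(y\rh z))\lh(y\lh z).
\]
Taking $x=\gamma y$ and $z=\alpha y$, the first identity reads
$\omega y=\omega y\rh y$, and the second reads $\beta y=y\lh\beta y$. These say
that $\alpha\omega y=y$ and $\gamma\beta y=y$. The solution $\sigma^{-1}$ is also
non-degenerate, and passing to it exchanges $\alpha$ with $\beta$ and $\gamma$
with $\omega$. Hence $\beta\gamma=\omega\alpha=\id$.
\end{proof}
In particular, $\alpha$ maps the arrows into a vertex bijectively onto the arrows
out of it. So a non-degenerate map on a finite set $X$ always falls under
Proposition \ref{prop:A}.

The permutations $\theta=\beta\alpha^{-1}$ and $\tau=\gamma\omega^{-1}$ preserve
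sources and targets. The next proof is a set-theoretical form of the contraction
argument in \cite[Section 4.5]{ev} and \cite{s16}.
\begin{proposition}\label{prop:transpose}
On every graded L-operator,
\begin{equation}\label{eq:transp}
\sum_pL_{\theta p,\theta q'}K_{qp}=\delta_{qq'}e_{\cdot,sq},\qquad
\sum_qK_{qp}L_{\tau p',\tau q}=\delta_{pp'}e_{tp,\cdot},
\end{equation}
and the sums are finite on each vector.
\end{proposition}
\begin{proof}
From \eqref{eq:RLL},
$(1\otimes K)(\sigma\otimes1)(1\otimes L)=(L\otimes1)(1\otimes\sigma)(K\otimes1)$.
Apply both sides to $p\otimes v\otimes q'$ and compare the coefficients of
$u\otimes(\,\cdot\,)\otimes w'$. By non-degeneracy, each side has a single term.
Thus
\begin{equation}\label{eq:mixed}
K_{w'u'}L_{p'q'}=L_{uw}K_{qp}
\quad\text{for all squares }(p,p';u,u')\text{ and }(q,q';w,w').
\end{equation}

Take $(\alpha x,x;\beta x,x)$ as the first square and sum over $x$. By (L2),
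\[
\sum_pL_{\theta p,w}K_{qp}=\delta_{w'q'}e_{\cdot,sq}.
\]
Every pair $(q,w)$ with $tq=tw$ belongs to a unique square, and $w'=q'$ in that
square iff $w=\theta q$. If $tq\ne tw$, each term on the left vanishes by (L0).
This proves the first identity.

Now take $(x,\gamma x;x,\omega x)$ as the second square and sum over $x$. We get
\[
\sum_qK_{qu'}L_{p',\tau q}=\delta_{up}e_{tp',\cdot}.
\]
Every pair $(p',u')$ with $sp'=su'$ belongs to a unique square, and $u=p$ in that
square iff $p'=\tau u'$. If $sp'\ne su'$, each term vanishes. This proves the
second identity. By \eqref{eq:mixed}, both sums agree term by term with sums in
(L2), so they are finite on each vector.
\end{proof}

\begin{proposition}\label{prop:duals}
If $R$ is non-degenerate, then $\Repf R$ is rigid.
\end{proposition}
\begin{proof}
Let $V$ be the graded space of an object of $\Repf R$. All $V[\nu,\cdot]$ and
$V[\cdot,\lambda]$ are finite-dimensional, so $V^*[\lambda,\nu]=V[\nu,\lambda]^*$
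is a two-sided dual graded space. It comes from the same finite set, with the
inverse translations. Let ${}^{\mathrm t}$ denote the transposed operator, and put
\[
L^*_{pq}={}^{\mathrm t}K_{pq},\qquad
K'_{qp}={}^{\mathrm t}L_{\tau q,\tau p},\qquad
K''_{qp}={}^{\mathrm t}L_{\theta q,\theta p}.
\]
These satisfy (L0), and they satisfy (L1) by finite-dimensionality. Transposing
\eqref{eq:transp} gives $K'L^*=\id$ and $L^*K''=\id$. So $L^*$ is invertible.

Since $\sigma$ is a permutation, \eqref{eq:RLL} says that $L_{p'q'}L_{pq}$ is
unchanged when $\sigma$ is applied to both $pp'$ and $qq'$. Equivalently, the
entries $K_{pq}K_{p'q'}$ of the inverse map are unchanged. By transposition,
$L^*$ satisfies \eqref{eq:RLL}. By \eqref{eq:coprod} and (L2), the evaluation
$V^*\otimes V\to I$ and the coevaluation $I\to V\otimes V^*$ are morphisms.

For the other dual, put $K^\flat_{qp}={}^{\mathrm t}L_{qp}$. Then
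$K^\flat=(1\otimes\theta)K''(\theta^{-1}\otimes1)$ is invertible. By the same
transposition, its inverse is an L-operator on $V^*$. The maps
$V\otimes V^*\to I$ and $I\to V^*\otimes V$ commute with $K$, again by
\eqref{eq:coprod} and (L2).
\end{proof}

\begin{proposition}\label{prop:AR}
Under \eqref{eq:ST}, if $R$ is non-degenerate, then $\sigma_R$ is rigid.
\end{proposition}
\begin{proof}
For $\varphi\in\{\theta^{\pm1},\tau^{\pm1}\}$, let $\varphi_{ca}\in M$ be the
indicator of $\{\lambda;\varphi(\lambda,a)=(\lambda,c)\}$. Put
\[
L^\varphi_{ab}=\sum_{c,d}\mu_l(\varphi_{ca})\mu_r(\varphi_{db})L_{cd},\qquad
K^\varphi_{ab}=\sum_{c,d}K_{cd}\,\mu_r(\varphi_{ca})\mu_l(\varphi_{db}).
\]
On a graded module, these act as $\sum L_{\varphi p,\varphi q}$ and
$\sum K_{\varphi p,\varphi q}$, summed over $p\in Q_a$ and $q\in Q_b$. Hence
\eqref{eq:transp} gives, on every graded module,
\begin{equation}\label{eq:four}
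\sum_cL^\theta_{cb}K_{ac}=\sum_cK_{cb}L^\tau_{ac}
=\sum_cL_{cb}K^{\theta^{-1}}_{ac}=\sum_cK^{\tau^{-1}}_{cb}L_{ac}=\delta_{ab}.
\end{equation}
These identities provide left and right inverses of both transposed matrices. It
remains to prove them on the module $N=A_R$, which need not be graded when $H$ is
infinite.

Let $\overline H$ be the set of ultrafilters on $H$. The translations extend to
bijections of $\overline H$. Every function on $H$ with finitely many values
extends by taking limits; this applies to $R$ and to the $\varphi_{ca}$. The
Yang-Baxter equation, non-degeneracy, and the definitions of $\theta$ and $\tau$
involve only the values of $R$ at finitely many translates of a point, so they
pass to the limit. So does the weight zero condition, since two translations that
agree on a member of an ultrafilter agree at that ultrafilter. Therefore
\eqref{eq:four} holds on graded modules over $\overline H$.

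For $\nu,\lambda\in\overline H$, consider the space of germs
\[
N[\nu,\lambda]=N/\{n;\ 1_Un1_{U'}=0\text{ for some }U\in\nu,\ U'\in\lambda\}.
\]
Functions with finitely many values act on it by their limits. The generators
induce maps $L_{ab}:N[\nu a,\lambda b]\to N[\nu,\lambda]$ and
$K_{ba}:N[\nu,\lambda]\to N[\nu a,\lambda b]$. So all these operators act on
$\Pi=\prod N[\nu,\lambda]$ and on $N^\sharp=\bigoplus N[\nu,\lambda]$. The germ
map $N\to\Pi$ commutes with them, and is injective by the compactness of
$\overline H\times\overline H$.

Let $Z$ be a polynomial in these operators. Each coordinate of $Z\xi$
$(\xi\in\Pi)$ depends on finitely many coordinates of $\xi$. Any finitely many
coordinates can be prescribed in $N^\sharp$, and also in $N$, because distinct
ultrafilters contain disjoint sets. Thus $Z$ vanishes on $N$ iff it vanishes on
$N^\sharp$. Applied to the defining relations 2 and 3, this shows that $N^\sharp$
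is a graded module over $\overline H$. Applied to \eqref{eq:four}, it proves
these identities on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
It remains to show that, under \eqref{eq:ST}, either kind of rigidity implies
non-degeneracy. Let $\Lambda$ be the linear map from the span of the pairs of
arrows with a common target to the span of the pairs with a common source, given
by
\[
\Lambda(p,u)=\sum_{\text{squares }(p,p';u,u')}(p',u').
\]
By the braid relation, $(X,\sigma)$ is an object of $\Repf R$. On it, $L_{uq}$
sends an arrow $p$ to $u'$ if $\sigma(pq)=uu'$, and to zero if there is no such
$u'$. So the transpose of $(L_{ab})$ acts on $\Xt^{\,|X|}$ as $\Lambda$, where
the vector $p$ in the $a$-th summand is identified with the pair $(p,u)$ such that
$u\in Q_a$ and $tu=tp$, and pairs with a common source are labelled likewise. If
$\sigma_R$ is rigid, $\Lambda$ is therefore invertible.

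If $\Repf R$ is rigid, then $(X,\sigma)$ has a dual on the graded space $\Xt^*$.
Since the evaluation $\Xt^*\otimes\Xt\to I$ is a morphism, the entries of this
dual are ${}^{\mathrm t}K_{pq}$. In the bases of arrows, this L-operator is again
$\Lambda$, so $\Lambda$ is invertible.

An invertible $\Lambda$ has no zero row or column. Hence both maps in the
definition of non-degeneracy are surjective. For each vertex, there are $|X|^2$
squares and $|X|^2$ pairs starting at it, and the same numbers ending at it. So
both maps are bijective.
\end{proof}
\begin{remark}
For finite $H$, Hayashi's closability \cite{h00} of the face model of $R$ is the
invertibility of the partial transposes of $\sigma$ and $\sigma^{-1}$. Both are
$\Lambda$, up to reordering and transposition. Under \eqref{eq:ST}, closability
and rigidity are therefore equivalent. Their relation was left open in
\cite[Section 5]{ms}.
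\end{remark}

\end{document}
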